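\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Finding a smallest odd hole in a claw-free graph using breadth-first search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kennedy and King showed that a shortest odd hole in a claw-free graph can be found in $O(m^2+n^2\log n)$ time, by way of the structure theorem for quasi-line graphs. We give a short, self-contained proof that needs no decomposition. After a counting test for $C_5$, our algorithm takes each edge in turn, deletes the common neighbours of its ends, runs a breadth-first search from the edge, and looks for a vertex with two nonadjacent parents. The running time is $O(m^2+n)$.
\end{abstract}

\section{Background and motivation}

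An {\em odd hole} is an induced cycle of odd length at least five; more generally, a {\em hole} is an induced cycle of length at least four. Odd holes and their complements are the minimal imperfect graphs \cite{crst}. Chudnovsky, Scott, Seymour, and Spirkl \cite{csss} showed how to detect an odd hole in polynomial time. A shortest one can be found in $O(n^{14})$ time by an algorithm of Chudnovsky, Scott, and Seymour \cite{css}, which Chiu, Lai, and Lu improved to $O(n^{13})$ \cite{cll}.

Much faster algorithms exist for {\em claw-free} graphs, those in which no vertex has three pairwise nonadjacent neighbours. Shrem, Stern, and Golumbic \cite{ssg} obtained $O(nm^2)$ with a modified breadth-first search. Kennedy and King \cite{kk} reduced this to $O(m^2+n^2\log n)$. They pass to quasi-line graphs using a lemma of Fouquet \cite{fouquet}, apply Chudnovsky and Seymour's structure theorem \cite{cs} through decomposition algorithms of Chudnovsky and King, and then treat circular interval graphs, linear interval strips, and line graphs separately. We show that ordinary breadth-first search is enough, and obtain their theorem with a slightly better bound:

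\begin{theorem}\label{thm:main}
Let $G$ be a claw-free graph with $n$ vertices and $m$ edges. In $O(m^2+n)$ time we can find a smallest odd hole in $G$, or report that $G$ has no odd hole.
\end{theorem}

The proof quotes no outside result, but several of its ideas have earlier sources. Finding short cycles by repeated breadth-first search goes back to Itai and Rodeh \cite{ir}, and Kennedy and King locate a cycle in their line graph case by an edge and its opposite vertex. Major vertices, and the strategy of deleting them so that a shortest odd hole follows shortest paths, come from the recognition algorithm for Berge graphs \cite{cclsv}. Holes whose major vertices can be removed by guessing a single edge are treated in \cite{csss,css,cll}. Lemma \ref{lem:children}, and the way we trace back two paths in Lemma \ref{lem:fork}, appear in nearly the same form in Javadi and Momeni's work on claw-free graphs with no even hole \cite{jm}. Section \ref{sec:major} is a local analysis in the spirit of \cite{ssg}, for which we claim no novelty. Our main contribution is Lemma \ref{lem:main}, whose extremal choice of a hole and an edge takes the place of the structure theory.

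Throughout, $G$ is simple and claw-free. We begin by discarding isolated vertices in $O(n+m)$ time, so we may assume $n\leq 2m$. A vertex {\em sees} its neighbours, and $\tilde N(v)$ denotes $N(v)\cup\{v\}$.

\section{The easy case: Finding a $C_5$}

Holes of length five are best dealt with first. We use the same three sets that Kennedy and King use for graphs of stability number two, together with a count that makes the test work in every claw-free graph.

\begin{lemma}\label{lem:c5}
We can decide in $O(m^2)$ time whether $G$ has an induced $C_5$, and if so produce one.
\end{lemma}

\begin{proof}
Fix an edge $uv$. Let $X=N(u)\setminus\tilde N(v)$, $Y=N(v)\setminus\tilde N(u)$, and $Z=V(G)\setminus(N(u)\cup N(v))$, and for each vertex $t$ let $g(t)=|N(t)\cap Y|$. We look for an edge $xz$ with $x\in X$, $z\in Z$, and $g(x)<g(z)$. All of this takes $O(m)$ time for each $uv$.

If there is such an edge, then some $y\in Y$ sees $z$ but not $x$, and $uxzyv$ is an induced $C_5$. Conversely, suppose $uxzyv$ is an induced $C_5$, so that $x\in X$, $z\in Z$, and $y\in Y$. Every neighbour $y'\in Y$ of $x$ sees $z$, since otherwise $u,y',z$ are pairwise nonadjacent neighbours of $x$. As $y$ sees $z$ but not $x$, we have $g(x)<g(z)$.
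\end{proof}

\section{The structure of a search from an edge}

Given an edge $uv$, delete all common neighbours of $u$ and $v$, and let $G_{uv}$ be the component of the remaining graph that contains $uv$. Note that every hole through $uv$ lies in $G_{uv}$. The {\em depth} $d(x)$ of a vertex $x$ of $G_{uv}$ is its distance from $\{u,v\}$ in $G_{uv}$. The depths of adjacent vertices differ by at most one. If $x$ sees $y$ and $d(y)=d(x)+1$, then $x$ is a {\em parent} of $y$ and $y$ is a {\em child} of $x$. Every vertex of $G_{uv}$ other than $u$ and $v$ has at least one parent.

\begin{lemma}\label{lem:children}
The children of any vertex of $G_{uv}$ form a clique.
\end{lemma}

\begin{proof}
Given a vertex $x$, let $x'$ be the other end of $uv$ if $x\in\{u,v\}$, and a parent of $x$ otherwise. Then $x'$ sees no child of $x$, so two nonadjacent children would form a claw with $x$ and $x'$.
\end{proof}

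The parents of a vertex need not form a clique. We call a vertex with two nonadjacent parents a {\em fork}.

\begin{lemma}\label{lem:fork}
Let $w$ be a fork of depth $j$ in $G_{uv}$, with nonadjacent parents $p_{j-1}$ and $q_{j-1}$. For $i=j-1,\ldots,1$, let $p_{i-1}$ be any parent of $p_i$ and let $q_{i-1}$ be any parent of $q_i$. Then the set
$$S=\{w\}\cup\{p_i,q_i\mid 0\leq i<j\},$$
which has at most $2j+1$ vertices, contains an odd hole.
\end{lemma}

\begin{proof}
Let $a$ be the largest index such that $p_a$ and $q_a$ are equal or adjacent. It exists because $p_0,q_0\in\{u,v\}$, and $a\leq j-2$. By Lemma \ref{lem:children}, $p_{a+1}$ and $q_{a+1}$ have no common parent. Hence $p_a\neq q_a$, so $p_aq_a$ is an edge, and neither $p_aq_{a+1}$ nor $q_ap_{a+1}$ is an edge.

Let $b>a$ be the least index such that $p_b$ and $q_b$ have a common child $w'$ in $S$. It exists because $w$ is a child of $p_{j-1}$ and $q_{j-1}$. Consider the cycle
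$$p_a,\ldots,p_b,w',q_b,\ldots,q_a.$$
It has no chord $p_iq_i$ by the choice of $a$. It has no chord $p_iq_{i+1}$ or $q_ip_{i+1}$, by the previous paragraph when $i=a$ and by the choice of $b$ when $a<i<b$. Any other chord would join vertices whose depths differ by at least two. So the cycle is a hole, of length $2(b-a)+3\geq 5$.
\end{proof}

\section{A proof sketch}

By Lemma \ref{lem:fork}, a fork of depth $j$ yields an odd hole of length at most $2j+1$. We need a converse: if a shortest odd hole has length $2k+1$, then some $G_{uv}$ has a fork of depth $k$.

The natural candidate is the vertex opposite $uv$ on a shortest odd hole through $uv$. However, the search may reach this vertex too early, because a vertex that sees four consecutive vertices of the hole provides a shortcut. In Section \ref{sec:major} we show that for a suitable edge $uv$ of the hole, all such vertices are deleted in forming $G_{uv}$. In Section \ref{sec:complete} we choose the hole so that no other shortcut remains. The same choice lets us detect the fork by comparing one arbitrary parent with the others, so each search takes $O(m)$ time.

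\section{Dealing with major vertices}\label{sec:major}

In this section $C$ is a shortest odd hole of $G$, and its length $\ell$ is at least seven.

\begin{lemma}\label{lem:neighbours}
If a vertex $z\notin V(C)$ has a neighbour on $C$, then its neighbours on $C$ induce a path on two, three, or four vertices.
\end{lemma}

\begin{proof}
If $z$ sees $c\in V(C)$, then it also sees a neighbour of $c$ on $C$, or else there is a claw centred at $c$. Moreover, $z$ does not see three pairwise nonadjacent vertices. So the only alternative to the statement is that the neighbours of $z$ on $C$ induce two disjoint edges. Deleting these two edges from $C$ leaves two paths, each of which forms a hole with $z$. These holes have length at least four and total length $\ell+2$, so one of them is an odd hole shorter than $C$, a contradiction.
\end{proof}

We say that a vertex is {\em major} for $C$ if it has four neighbours on $C$.

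\begin{lemma}\label{lem:edge}
There is an edge of $C$ whose two ends see every major vertex for $C$.
\end{lemma}

\begin{proof}
For a major vertex $z$, let $P_z$ be the three-edge path induced by its neighbours on $C$. Suppose $P_z$ and $P_{z'}$ have no common edge. Since $\ell\geq 7$, they share at most one vertex, which is an end of both. Thus $z$ has two nonadjacent neighbours that do not see $z'$, and claw-freeness implies that $z$ does not see $z'$. Replacing the interior of $P_z$ by $z$ and the interior of $P_{z'}$ by $z'$ now gives a hole of length $\ell-2\geq 5$, a contradiction.

So any two of the paths $P_z$ share an edge, that is, their middle edges are at most two steps apart around $C$. Suppose two middle edges are exactly two steps apart, and let $e$ be the edge between them. Since $\ell\geq 7$, every middle edge is one of these three consecutive edges, so $e$ lies in every $P_z$. Otherwise the middle edges are pairwise at most one step apart, and any one of them lies in every $P_z$. (If there are no major vertices, any edge will do.)
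\end{proof}

\section{Completing the proof}\label{sec:complete}

We can now prove the converse of Lemma \ref{lem:fork}, in the form that the algorithm needs.

\begin{lemma}\label{lem:main}
Suppose a shortest odd hole of $G$ has length $2k+1\geq 7$. Then for some edge $uv$, there is a vertex $w$ of depth $k$ in $G_{uv}$ such that every parent of $w$ is nonadjacent to another parent of $w$.
\end{lemma}

\begin{proof}
Among all shortest odd holes, consider those with the greatest number of major vertices. Choose such a hole $C$ and an edge $uv$ of $C$ as in Lemma \ref{lem:edge}, so that the sum of the depths in $G_{uv}$ of the vertices of $C$ is as small as possible. No major vertex for $C$ lies in $G_{uv}$. So by Lemma \ref{lem:neighbours}, a vertex of $G_{uv}$ outside $C$ that has a neighbour on $C$ has exactly two or three, and they are consecutive.

\medskip
\noindent{\bf Claim 1: No vertex $x$ of $C$ has a parent that sees both neighbours of $x$ on $C$.}

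Suppose $z$ is such a parent. Then $z\notin V(C)$, and $z$ sees no further vertex of $C$. Replacing $x$ by $z$ therefore gives a shortest odd hole $C'$ through $uv$ with a smaller sum of depths.

Since $z\notin\{u,v\}$, we have $d(x)\geq 2$, so neither $x$ nor its neighbours on $C$ belong to $\{u,v\}$. Hence $z$ sees neither $u$ nor $v$, and in fact $d(x)\geq 3$. On the other hand, a major vertex for $C$ sees four consecutive vertices of $C$ including $u$ and $v$, and these all have depth at most two. So it does not see $x$, and it is still major for $C'$. As $C$ has the greatest number of major vertices, $C'$ has no others. Thus $C'$ and $uv$ contradict our choice of $C$ and $uv$.

\medskip
\noindent{\bf Claim 2: Every vertex of $C$ other than $u$ and $v$ has a parent on $C$.}

Suppose $x$ has none, and let $z_1$ be a parent of $x$. The neighbours of $x$ on $C$ have depth at least $d(x)$, so any of them that sees $z_1$ is a child of $z_1$. If $z_1$ had three neighbours on $C$, the middle one would therefore be a child of $z_1$, contrary to Claim 1. So $z_1$ sees exactly two vertices $x,x'$ of $C$, which are adjacent and are both children of $z_1$.

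Follow parents to obtain an induced path $z_1,z_2,\ldots$ ending in $\{u,v\}$, with $d(z_i)=d(x)-i$. Let $r\geq 2$ be least such that $z_r$ has a neighbour on $C$. None of $z_1,\ldots,z_{r-1}$ has a parent on $C$, so $z_1,\ldots,z_r$ all lie outside $C$. The vertex $z_r$ sees neither $x$ nor $x'$, as their depths differ from its own by $r$. Hence no neighbour of $z_r$ on $C$ sees $z_{r-1}$. By claw-freeness these neighbours are pairwise adjacent, so there are exactly two of them, say $y$ and $y'$. By Lemma \ref{lem:children} neither is a child of $z_r$, so both have depth at most $d(x)-r$.

Deleting the edges $xx'$ and $yy'$ from $C$ leaves two paths, with $n_1$ and $n_2$ vertices, where $n_1+n_2=2k+1$. Each path joins a vertex of depth $d(x)$ to one of depth at most $d(x)-r$, so $n_1,n_2>r$. Together with $z_1,\ldots,z_r$, the paths form holes of lengths $n_1+r$ and $n_2+r$. Both holes are shorter than $C$ and one of them is odd, a contradiction.

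\medskip
By Claim 2, from any vertex $x$ of $C$ we can reach $\{u,v\}$ in $d(x)$ steps along $C$. So the depth of $x$ equals its distance from $\{u,v\}$ in $C$. In particular, the vertex $w$ opposite $uv$ has depth $k$, and its two neighbours on $C$ are nonadjacent parents of $w$. By Claim 1, every other parent of $w$ is nonadjacent to one of these two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first apply Lemma \ref{lem:c5}, and return a $C_5$ if there is one. Otherwise we build the adjacency matrix of $G$ in $O(n^2)=O(m^2)$ time, and do the following for each edge $uv$:
\begin{itemize}
\item Construct $G_{uv}$, compute the depths by breadth-first search, and fix one parent $f(x)$ of each vertex $x\neq u,v$.
\item For each vertex $w\neq u,v$ of $G_{uv}$ and each parent $q\neq f(w)$ of $w$, check whether $q$ sees $f(w)$. If it does not, we have {\em detected} the fork $w$.
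\end{itemize}
There is at most one check for each edge $qw$, so this takes $O(m)$ time for each $uv$, and $O(m^2)$ time in all. If no fork is detected, we report that $G$ has no odd hole. Otherwise we take a detected fork whose depth $j$ is least over all the searches, repeat its search, and return the set $S$ of Lemma \ref{lem:fork}.

If $G$ has no odd hole, then by Lemma \ref{lem:fork} there are no forks and our report is correct. Suppose instead that a shortest odd hole has length $2k+1\geq 7$. The vertex $w$ of Lemma \ref{lem:main} is detected whichever parent is chosen as $f(w)$, so $j\leq k$. Thus $S$ has at most $2k+1$ vertices and contains an odd hole, which means that $G[S]$ is itself a smallest odd hole of $G$.
\end{proof}

\end{document}
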